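\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\SUP}{\mathsf{SUP}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\poly}{\textnormal{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Menus of Randomized Contracts from One Linear Program:\\ The Power of a Small Discount}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \emph{Bayesian principal-agent problems}, where the agent's action is hidden, the agent's type is private, and the principal offers a \emph{menu of randomized contracts}. Castiglioni, Marchesi, and Gatti proved that an exactly incentive-compatible menu with utility within $\epsilon$ of the supremum can be computed in time polynomial in the instance size and in $\log(1/\epsilon)$. Later proofs replace their exponentially large linear program with a compact one. The work then lies in repairing its \emph{irregular} solutions, which make positive expected payments through contracts of probability zero.

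We give a shorter proof in which irregular solutions need no special treatment. We solve the compact program once, add a tiny amount to every probability, hand a small share of the principal's profit to the agent, and let each type choose what it likes best. A single formula does this for every feasible solution, and its analysis is the comparison of two inequalities. The only external result used is that linear programming is in $\mathsf{P}$.
\end{abstract}

\section{Introduction}

In a \emph{hidden-action principal-agent problem}, an agent takes a costly action and a principal sees only the random outcome that it produces. The principal steers the agent with a \emph{contract}, which assigns a non-negative payment to each outcome. Think of a publisher who cannot watch a translator at work, but can tie the pay to the sales of the book.

In the \emph{Bayesian} version of the problem, costs and outcome distributions depend on a private \emph{type}, such as the translator's skill. The principal can then offer a \emph{menu} with one entry per type. If the entries are deterministic contracts, finding the best menu is $\mathsf{APX}$-hard \citep{GSW21}. The main theorem of \citet{CMG23a} says that the problem becomes tractable when the entries are probability distributions over contracts. A best menu need not exist in that case, but one that is within $\epsilon$ of the supremum can be found in time polynomial in the instance size and in $\log(1/\epsilon)$.

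The original proof shows that finite supports suffice, bounds the payments by an exponential function of the instance size, and moves the supports to the vertices of exponentially many polytopes. It then runs the ellipsoid method on a dual program with a purpose-built separation oracle. \citet{GHWX22} and \citet{CMG23b} found a simpler route. If the variables are probabilities and \emph{probability-weighted} payments, the problem relaxes to a \emph{linear program} (LP) of polynomial size. Contracts are recovered by dividing weighted payments by probabilities. This fails for \emph{irregular} solutions, in which a probability is zero and its weighted payment is not. Such solutions cannot be ignored, as they are the reason why the supremum may not be attained.

\subsection{Original Contributions}

We prove the theorem of \citet{CMG23a} at full strength: the instance is arbitrary, incentive compatibility is exact, and the running time is polynomial in $\log(1/\epsilon)$.

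The earlier LP-based proofs move from an irregular solution to a regular one \emph{inside} the feasible region. To do so, they have to find out which actions can be given positive probability and to produce feasible solutions that do it. Our proof leaves the feasible region instead. We add the same $\delta>0$ to every probability, even for actions that no contract can induce, so that there is never a division by zero. This changes the agent's utilities by $O(n\delta)$, where $n$ is the number of actions, \emph{however large the resulting payments are}. We also discount what the principal keeps by a factor $1-\eta$, with $\eta^2=n\delta$. The discount makes the agent share the principal's interest just enough to outweigh the perturbation.

The resulting proof consists of two short lemmas. Compared with the earlier proofs, it has:
\begin{itemize}
  \item no distinction between regular and irregular solutions;
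  \item no notion of inducible action, no auxiliary optimization problem, and no repair loop;
  \item no a priori bound on payments, since $\eta$ and $\delta$ depend only on $\epsilon$ and $n$.
\end{itemize}
Both the LP and the discount are known, and we credit them below. To our knowledge, what is new is the uniform perturbation, together with the observation that the discount then disposes of irregularity altogether.

Section~\ref{sec:prelim} describes the model, and Section~\ref{sec:main} contains the entire proof.

\subsection{Related Works}

\citet{DFT24} survey algorithmic contract theory. We only discuss the works on which our proof draws or with which it should be compared.

\paragraph{Works on Menus of Randomized Contracts.}
The closest work is that of \citet{GHWX22}, who extend the LP approach of \citet{Mye82} to principals with convex strategy sets. Up to a change of variables, our LP~\eqref{eq:lp} is their closed relaxation specialized to contracts, and Lemma~\ref{lem:upper} is the averaging argument used by them and by \citet{CMG23a}. Their algorithm removes irregular type-action pairs in a loop that solves further convex programs. In a multi-agent model, \citet{CMG23b} restrict the LP to inducible actions, and they regularize a solution by mixing in contracts that induce those actions. In other multi-agent models, \citet{CBCG24} and \citet{BCM26} solve an LP that depends on a suitably large bound, which has to be shown to lose little. The models in these papers go beyond ours. Our argument uses monetary transfers and a single agent, and we make no claim about those extensions.

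\paragraph{Works on Approximate Incentive Compatibility.}
Lowering all prices slightly and letting the buyer choose again is a standard way to make an approximately truthful menu truthful. It appears in \citet{BBHM08}, where the idea is attributed to Nisan, and in \citet{MP10}. For contracts, the corresponding operation is to mix the payments with the reward vector. \citet{DRT20} do this for a single contract, and they also note that every action is approximately implementable. \citet[Lemma~1]{CMG23a} apply the operation to deterministic menus in their approximation scheme, though not in their result on randomized menus. \citet{BCM24} apply it to randomized menus in order to cope with uncertain costs. The comparison of two inequalities in Lemma~\ref{lem:round} is this argument, and we give it in full.

\section{Preliminaries}\label{sec:prelim}

The model is that of \citet{CMG23a}. We write $\Delta_X$ for the set of probability distributions over a finite set $X$. Inequalities between vectors are componentwise.

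\subsection{The Bayesian Principal-Agent Problem}

An instance has finite sets $\Theta$, $A$, and $\Omega$ of types, actions, and outcomes, with sizes $\ell$, $n$, and $m$. The type is drawn from $\mu\in\Delta_\Theta$. When type $\theta$ plays action $a$, it bears a cost $c_{\theta,a}\in[0,1]$, and the outcome is drawn from $F_{\theta,a}\in\Delta_\Omega$. The principal's rewards for the outcomes form a vector $r\in[0,1]^m$. All the data are rational, and $I$ is their encoding length. Some action costs zero for all types, so the agent is always willing to participate.

A \emph{contract} is a vector $p\in\mathbb{R}^m_+$. If type $\theta$ plays $a$ under $p$, then
\begin{equation}\label{eq:split}
  \text{the principal gets } F_{\theta,a}\cdot(r-p),
  \qquad
  \text{the agent gets } F_{\theta,a}\cdot p-c_{\theta,a}=s_{\theta,a}-F_{\theta,a}\cdot(r-p),
\end{equation}
where $s_{\theta,a}\coloneqq F_{\theta,a}\cdot r-c_{\theta,a}\in[-1,1]$ is the \emph{surplus}. We may thus picture the agent as collecting the surplus and paying the principal a \emph{fee} given by the vector $r-p$.

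Under $p$, type $\theta$ plays an action $b^\theta(p)$ that maximizes its utility. Ties are resolved in the principal's favor, and then by a fixed order on $A$. We write $u_\theta(p)$ and $v_\theta(p)$ for the resulting utilities of the agent and of the principal. Notice that $u_\theta(p)\ge 0$, $v_\theta(p)\le 1$, and $u_\theta(p)+v_\theta(p)\in[-1,1]$.

\subsection{Menus of Randomized Contracts}

A \emph{randomized contract} is a probability distribution over $\mathbb{R}^m_+$, with arbitrary support. A \emph{menu} $\Gamma=(\gamma^\theta)_{\theta\in\Theta}$ has one randomized contract per type. The agent reports a type $\tau$, sees a contract $p\sim\gamma^\tau$, and then plays a best response to $p$. The menu is \emph{dominant-strategy incentive compatible} (DSIC) if
\begin{equation}\label{eq:dsic}
  \E_{p\sim\gamma^\theta}[u_\theta(p)]\ \ge\ \E_{p\sim\gamma^\tau}[u_\theta(p)]
  \qquad\forall\,\theta,\tau\in\Theta .
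\end{equation}
The principal's expected utility is then
\[
  \val(\Gamma)\coloneqq\sum_{\theta\in\Theta}\mu_\theta\,\E_{p\sim\gamma^\theta}[v_\theta(p)],
\]
and $\SUP$ denotes the supremum of $\val(\Gamma)$ over DSIC menus. The menu that never pays anything is DSIC, so $\SUP\in[0,1]$.

Like \citet{CMG23a}, we discard types and outcomes that never occur. This serves only to ensure that some expectations are finite.

\begin{assumption}\label{ass:occur}
Every type has $\mu_\theta>0$, and every outcome $\omega$ has $F_{\theta,a,\omega}>0$ for some $\theta$ and $a$.
\end{assumption}

This is without loss of generality. Delete the types of probability zero, and then the outcomes that no remaining type can produce. A DSIC menu restricts to a DSIC menu of the same value, so $\SUP$ does not decrease. Conversely, a finitely supported DSIC menu of the smaller instance extends to one of the same value in polynomial time: pay zero on the deleted outcomes, and give each deleted type its favorite entry of the menu.

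\section{How to Find an Almost-Optimal Menu with One Linear Program}\label{sec:main}

For each type $\tau$ and action $a$, the LP has a variable $x^\tau_a\in\mathbb{R}$ and a vector of variables $w^\tau_a\in\mathbb{R}^m$. They stand for the probability that type $\tau$ plays $a$, and for the fee charged in that event multiplied by this probability.
\begin{subequations}\label{eq:lp}
\begin{align}
  \max_{x,w}\quad & \sum_{\theta\in\Theta}\mu_\theta\sum_{a\in A}F_{\theta,a}\cdot w^\theta_a
  \qquad\text{s.t.}\label{eq:obj}\\
  & \sum_{a\in A}\big(x^\theta_a\,s_{\theta,a}-F_{\theta,a}\cdot w^\theta_a\big)
    \ \ge\ \sum_{a\in A}\max_{a'\in A}\big(x^\tau_a\,s_{\theta,a'}-F_{\theta,a'}\cdot w^\tau_a\big)
    && \forall\,\theta,\tau\in\Theta\label{eq:ic}\\
  & x^\tau\in\Delta_A,\qquad w^\tau_a\le x^\tau_a\,r
    && \forall\,\tau\in\Theta,\ a\in A.\label{eq:ll}
\end{align}
\end{subequations}
Constraints~\eqref{eq:ic} include the case $\tau=\theta$. They become linear once each maximum is replaced by a new variable that is required to be at least each of its $n$ arguments. Hence, \eqref{eq:lp} is an LP of size $\poly(I)$. By~\eqref{eq:ll}, every feasible solution satisfies
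\begin{equation}\label{eq:atmostone}
  \sum_{a\in A}F_{\theta,a}\cdot w^\theta_a\ \le\ \sum_{a\in A}x^\theta_a\,F_{\theta,a}\cdot r\ \le\ 1
  \qquad\forall\,\theta\in\Theta .
\end{equation}

We first check that the LP is a relaxation of the principal's problem.

\begin{lemma}\label{lem:upper}
LP~\eqref{eq:lp} has an optimal solution, and its optimal value $\LP$ is at least $\SUP$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a DSIC menu with $\val(\Gamma)>-\infty$, and set
\[
  x^\tau_a\coloneqq\Pr_{p\sim\gamma^\tau}\big[b^\tau(p)=a\big],
  \qquad
  w^\tau_a\coloneqq\E_{p\sim\gamma^\tau}\big[(r-p)\,\one\{b^\tau(p)=a\}\big].
\]
These expectations are finite. Indeed, $\val(\Gamma)>-\infty$ and $\mu_\theta>0$ make $\E_{\gamma^\theta}[v_\theta]$ finite for every $\theta$, and hence also $\E_{\gamma^\theta}[u_\theta]$. For any $\tau$ and $\omega$, choosing $\theta$ and $a$ with $F_{\theta,a,\omega}>0$ gives
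$F_{\theta,a,\omega}\,\E_{\gamma^\tau}[p_\omega]-1\le\E_{\gamma^\tau}[u_\theta]\le\E_{\gamma^\theta}[u_\theta]<\infty$.

Constraints~\eqref{eq:ll} hold because $p\ge0$, and the objective equals $\val(\Gamma)$. By~\eqref{eq:split}, for all $\theta,\tau,a,a'$,
\[
  x^\tau_a\,s_{\theta,a'}-F_{\theta,a'}\cdot w^\tau_a
  =\E_{\gamma^\tau}\big[(F_{\theta,a'}\cdot p-c_{\theta,a'})\,\one\{b^\tau(p)=a\}\big]
  \le\E_{\gamma^\tau}\big[u_\theta(p)\,\one\{b^\tau(p)=a\}\big],
\]
with equality when $\tau=\theta$ and $a'=a$. Summing over $a$, the left side of~\eqref{eq:ic} equals $\E_{\gamma^\theta}[u_\theta]$ and the right side is at most $\E_{\gamma^\tau}[u_\theta]$. So \eqref{eq:ic} follows from~\eqref{eq:dsic}.

The LP is therefore feasible, and $\LP\ge\SUP$. It is bounded by~\eqref{eq:atmostone}, so its optimum is attained.
\end{proof}

Next, we turn an \emph{arbitrary} feasible solution $(x,w)$ into a menu. Fix $\eta\in(0,1)$ and let $\delta\coloneqq\eta^2/n$. For every $\tau\in\Theta$, let $\lambda^\tau$ be the randomized contract that
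\begin{equation}\label{eq:round}
  \text{draws } a\in A \text{ with probability } \frac{x^\tau_a+\delta}{1+\eta^2}
  \quad\text{and offers}\quad
  q^\tau_a\coloneqq r-(1-\eta)\,\frac{w^\tau_a}{x^\tau_a+\delta}.
\end{equation}
The probabilities sum to one. Moreover, $w^\tau_a\le(x^\tau_a+\delta)\,r$ gives $q^\tau_a\ge\eta r\ge0$, so each $q^\tau_a$ is a contract. The menu $\Gamma_\eta=(\gamma^\theta)_{\theta\in\Theta}$ gives each type its favorite among these randomized contracts:
\begin{equation}\label{eq:choose}
  \gamma^\theta\coloneqq\lambda^{\tau(\theta)},
  \qquad\text{where}\quad
  \tau(\theta)\in\argmax_{\tau\in\Theta}\ \E_{p\sim\lambda^\tau}[u_\theta(p)].
\end{equation}
This menu is DSIC by construction. A type may well choose an entry, and then actions, that the LP did not intend for it. The next lemma shows that the principal hardly suffers from this.

\begin{lemma}\label{lem:round}
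For every feasible solution $(x,w)$ of LP~\eqref{eq:lp} and every type $\theta\in\Theta$,
\[
  \E_{p\sim\gamma^\theta}[v_\theta(p)]\ \ge\ \sum_{a\in A}F_{\theta,a}\cdot w^\theta_a-4\eta .
\]
\end{lemma}

\begin{proof}
Fix $\theta$. A \emph{plan} is a pair $\pi=(\tau,\sigma)$ with $\tau\in\Theta$ and $\sigma:A\to A$. It means choosing $\lambda^\tau$ and playing $\sigma(a)$ when $a$ is drawn. The utilities that the LP assigns to the principal and to the agent under $\pi$ are
\[
  P(\pi)\coloneqq\sum_{a\in A}F_{\theta,\sigma(a)}\cdot w^\tau_a,
  \qquad
  U(\pi)\coloneqq\sum_{a\in A}x^\tau_a\,s_{\theta,\sigma(a)}-P(\pi).
\]
To get the true expected utilities, substitute~\eqref{eq:round} into~\eqref{eq:split}. The denominators $x^\tau_a+\delta$ cancel, and
\begin{equation}\label{eq:true}
  \text{the principal gets }\ \frac{(1-\eta)\,P(\pi)}{1+\eta^2},
  \qquad
  \text{the agent gets }\ \frac{U(\pi)+\eta P(\pi)+e(\pi)}{1+\eta^2},
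\end{equation}
where $e(\pi)\coloneqq\delta\sum_{a\in A}s_{\theta,\sigma(a)}\in[-\eta^2,\eta^2]$.

Let $\pi^\circ\coloneqq(\theta,\mathrm{id})$ be the plan that the LP intends. Let $\pi^\ast$ be the plan that the agent follows, which chooses $\tau(\theta)$ and best responds to each contract. By~\eqref{eq:choose}, no plan gives the agent more true utility than $\pi^\ast$. By~\eqref{eq:ic}, no plan has a larger $U$ than $\pi^\circ$. Hence,
\[
  U(\pi^\ast)+\eta P(\pi^\ast)+\eta^2\ \ge\ U(\pi^\circ)+\eta P(\pi^\circ)-\eta^2
  \qquad\text{and}\qquad
  U(\pi^\circ)\ \ge\ U(\pi^\ast).
\]
Adding the two inequalities and dividing by $\eta$ gives $P(\pi^\ast)\ge P(\pi^\circ)-2\eta$.

Finally, $\frac{1-\eta}{1+\eta^2}$ lies in $(0,1)$ and is at least $1-2\eta$, while $P(\pi^\circ)\le1$ by~\eqref{eq:atmostone}. So, by~\eqref{eq:true}, the principal gets at least
\[
  \frac{1-\eta}{1+\eta^2}\,\big(P(\pi^\circ)-2\eta\big)\ \ge\ P(\pi^\circ)-4\eta .\qedhere
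\]
\end{proof}

The main theorem now follows. We use the fact that an optimal solution of a feasible and bounded LP with rational data can be computed in polynomial time, and so has polynomial encoding length \citep{Kha79,Sch86}.

\begin{theorem}[\citealp{CMG23a}]\label{thm:main}
There is an algorithm that, given a Bayesian principal-agent instance of size $I$ and $\epsilon>0$, runs in time $\poly(I,\log(1/\epsilon))$ and outputs a DSIC menu of randomized contracts $\Gamma$ with $\val(\Gamma)\ge\SUP-\epsilon$.
\end{theorem}

\begin{proof}
We may assume $\epsilon\le1$. Let $\eta$ be the power of two in $(\epsilon/8,\epsilon/4]$. Compute an optimal solution of LP~\eqref{eq:lp}, and output the DSIC menu $\Gamma_\eta$ defined by~\eqref{eq:round} and~\eqref{eq:choose}. Averaging Lemma~\ref{lem:round} over $\theta\sim\mu$ and applying Lemma~\ref{lem:upper}, we get
\[
  \val(\Gamma_\eta)\ \ge\ \LP-4\eta\ \ge\ \SUP-\epsilon .
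\]
The LP is solved in time $\poly(I)$, and $\eta$ has $O(1+\log(1/\epsilon))$ bits. Thus, the $\ell n$ contracts and probabilities in~\eqref{eq:round} and the $\ell^2$ expectations in~\eqref{eq:choose} are computed exactly in time $\poly(I,\log(1/\epsilon))$.
\end{proof}

We close with three observations. First, letting $\eta\to0$ shows that $\SUP=\LP$, and a single solution of the LP serves every $\epsilon$, with at most $n$ contracts per type. Second, Lemma~\ref{lem:round} uses only that the agent finds $\pi^\ast$ at least as good as $\pi^\circ$. The guarantee therefore holds however the agent breaks ties, among reports or among actions. Third, for a fixed instance the payments in~\eqref{eq:round} may grow like $1/\epsilon^2$, while those of \citet{CMG23a} grow at most like $1/\epsilon$. Theorem~\ref{thm:main} places no restriction on payments, and their encoding length is polynomial in both cases.

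\end{document}
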